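\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\LOP}{\Lambda_\oplus}
\newcommand{\Sem}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\mean}[1]{\llbracket #1\rrbracket}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dv}{\mathrm{div}}

\title{Fully Abstract Simulations\\ in the Probabilistic Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Zorzi proved that call-by-value and call-by-name simulate each other, through CPS translations, in the untyped lambda calculus with fair choice. We determine when such a simulation can be made fully abstract. A compositional translation of call-by-value into call-by-name is given which, besides being a simulation, preserves and reflects contextual equivalence. In the opposite direction, no compositional translation is fully abstract. For the contextual preorder, full abstraction is impossible in both directions. The negative results assume nothing about the shape of the translation beyond compositionality.
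\end{abstract}

\section{Introduction}

A functional program that tosses coins is sensitive to whether its arguments are evaluated before or after being copied. Call-by-value and call-by-name thus give two different readings of $\LOP$, the lambda calculus with a fair binary choice. Dal Lago and Zorzi~\cite{DZ} defined the distributions of values $\Sem_v(M)$ and $\Sem_n(M)$ that a program $M$ produces in the two readings. They then related them by extending Plotkin's continuation-passing (CPS) translations. Their Simulation Theorems~\cite[Section~7]{DZ} state that
\begin{equation}\label{eq:dz}
\Psi(\Sem_v(M))=\Sem_n(\llceil M\rrceil I),\qquad
\Phi(\Sem_n(M))=\Sem_v(\llfloor M\rrfloor I),
\end{equation}
where $\llceil\cdot\rrceil$ and $\llfloor\cdot\rrfloor$ translate terms, $\Psi$ and $\Phi$ translate values, and $I$ is the identity.

These equations concern whole programs. They imply that terms with contextually equivalent images are equivalent. The converse fails for both translations, because contexts of the target can observe more than contexts of the source. The natural strengthening of~\eqref{eq:dz} asks for compositional translations that are \emph{fully abstract}, that is, that both preserve and reflect equivalence. This paper settles whether they exist, both for equivalence and for the underlying preorder:
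\begin{center}
\begin{tabular}{l|c|c}
 & contextual equivalence & contextual preorder\\\hline
call-by-value into call-by-name & yes (Theorem~\ref{th:yes}) & no (Theorem~\ref{th:order})\\
call-by-name into call-by-value & no (Theorem~\ref{th:no}) & no (Theorem~\ref{th:no})
\end{tabular}
\end{center}
The translation in the positive entry also satisfies the first equation in~\eqref{eq:dz}, with values compared up to equivalence. The negative entries cover all compositional translations, whether or not they use continuations or preserve the probability of convergence. So the symmetry of~\eqref{eq:dz} is lost at the level of equivalence, where call-by-name is strictly the more expressive strategy.

\subsection{Related works}

Plotkin~\cite{Plotkin} already observed that his translations fail to preserve operational equality. Riecke~\cite{Riecke} obtained fully abstract translations between evaluation strategies for typed deterministic languages with parallel constructs. Our notion of translation is essentially that of Schmidt-Schau{\ss} et al.~\cite{SNSS}.

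Contextual equivalence in $\LOP$ was studied by Dal Lago, Sangiorgi and Alberti~\cite{DSA}. Crubill\'e and Dal Lago~\cite{CD} showed that applicative bisimilarity captures contextual equivalence in call-by-value, whereas it is too fine in call-by-name. For head reduction, the equivalence is characterised by probabilistic trees~\cite{Leventis,CP}. These works compare equivalences within one strategy, and do not address fully abstract translations between strategies.

Several of our tools have precedents. The translation is a form of normalisation by evaluation~\cite{BS}. Its normal forms are close to those of net bisimilarity~\cite{AFL}, where independent calls commute. Lemma~\ref{lem:unique} is an auxiliary separation result in the spirit of~\cite{Leventis}, and is related to positional injectivity~\cite{BC}. Its use of tests that depend analytically on parameters comes from~\cite{EPT,ET}. Lemma~\ref{lem:mono} is the Myhill--Shepherdson argument~\cite{MS}. Section~\ref{sec:order} observes evaluation order through errors, as in~\cite{CF}, and colours reduction steps, much as in~\cite{ALMV}.

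\subsection{Outline}

Section~\ref{sec:ex} shows what goes wrong with the known translations, and Section~\ref{sec:syntax} fixes the definitions. The fully abstract translation is built in Section~\ref{sec:yes}. It is then used in Section~\ref{sec:no} to rule out the opposite direction. Preorders are treated in Section~\ref{sec:order}.

\section{Some Motivating Examples}\label{sec:ex}

Let $\Omega=(\lambda x.xx)(\lambda x.xx)$ and $\top=(\lambda x.\lambda y.xx)(\lambda x.\lambda y.xx)$. In call-by-name, $\top$ converges whatever arguments it is given, so it acts as an instruction to stop with success. Write $M;N$ for $(\lambda d.N)M$ with $d$ fresh, associating to the right.

In call-by-value, $\lambda x.(xI;\Omega)$ and $\lambda x.\Omega$ are equivalent. Their images under $\llceil\cdot\rrceil$ are separated by the continuation $\lambda f.f\top I$, which stops the computation as soon as $x$ is called. A fully abstract translation must therefore find out that a function body terminates before revealing any of its calls. It must also hide the order of the calls, since $xI;yI;I$ and $yI;xI;I$ are equivalent. We do both by evaluating bodies symbolically and then shuffling their calls at random.

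In call-by-name, $\lambda x.(I\oplus\Omega)$ and $(\lambda x.I)\oplus(\lambda x.\Omega)$ are equivalent~\cite{DSA}. Their images under $\llfloor\cdot\rrfloor$ are separated by evaluating once and calling the result twice, which succeeds with probabilities $1/4$ and $1/2$. The obstruction that no translation can avoid is a different equivalence:
\begin{equation}\label{eq:swap}
(\lambda x.x\top\top)\oplus(\lambda x.x\Omega\Omega)\ \simeq_n\ (\lambda x.x\top\Omega)\oplus(\lambda x.x\Omega\top).
\end{equation}
A call-by-name context that runs one component of such a pair never regains control, so it cannot see how the components are correlated. We will show that, after any translation into call-by-value, it becomes possible to try both.

\section{Syntax and Preliminary Definitions}\label{sec:syntax}

Terms are given by $M::=x\mid\lambda x.M\mid MN\mid M\oplus N$, with $x$ in a denumerable set $\mathsf X$. \emph{Values} are variables and abstractions, and \emph{programs} are closed terms. The two weak strategies are those of~\cite{DZ}.
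\begin{itemize}
\item Call-by-name ($n$) reduces $(\lambda x.M)N\overline L$ to $M\{N/x\}\overline L$. It reduces $(M\oplus N)\overline L$ to $M\overline L$ or $N\overline L$, each with probability $1/2$.
\item Call-by-value ($v$) evaluates both immediate subterms of an application or sum, from left to right. It then fires the $\beta$-redex, or chooses fairly between the two values. A choice made before evaluation is definable by delaying both branches.
\end{itemize}
For $a\in\{v,n\}$, $\Sem_a(M)$ is the distribution of values reached by the program $M$, and $|M|_a$ is its total mass. Distributions may have mass below $1$, and the missing mass contributes $0$ to expectations.

Contexts may have several holes, each occurring any number of times. We write $M\le_aN$ if $|C[M]|_a\le|C[N]|_a$ for all closing contexts $C$, and $\simeq_a$ for the induced equivalence. Two known facts will be used.

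\begin{fact}[Context lemma \cite{DSA}]\label{f:n}
For programs, $M\le_nN$ iff $|M\overline L|_n\le|N\overline L|_n$ for every sequence of programs $\overline L$.
\end{fact}

\begin{fact}\label{f:v}
If $\Sem_v(M\sigma)\le\Sem_v(N\sigma)$ pointwise for every substitution $\sigma$ of closed values for all variables, then $M\le_vN$.
\end{fact}

Fact~\ref{f:v} is a special case of the soundness of applicative similarity~\cite{DGL}.

\begin{definition}
A \emph{translation} is a map $\U$ on terms, taken with their variable names, which sends programs to programs and for which there are contexts $C_x$, $C_@$, $C_\oplus$ with
\[
\U(\lambda x.M)=C_x[\U M],\qquad \U(MN)=C_@[\U M,\U N],\qquad \U(M\oplus N)=C_\oplus[\U M,\U N].
\]
A translation from $a$ to $b$ \emph{preserves equivalence} if $M\simeq_aN$ implies $\U M\simeq_b\U N$ for all programs. Preservation of the preorder is defined likewise.
\end{definition}

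Every context $C$ then has an image $C^\U$ with $\U(C[\overline M])=C^\U[\U\overline M]$. Both maps in~\eqref{eq:dz} are translations in this sense.

Call a real function $h$ on programs \emph{lower semicomputable} if the relation $r<h(P)$, for rational $r$, is recursively enumerable.

\begin{lemma}\label{lem:mono}
Let $\U$ be a translation from $a$ to $b$ that preserves equivalence. If $h$ is lower semicomputable and invariant under $\simeq_b$, then $h(\U\Omega)\le h(\U M)$ for every program $M$.
\end{lemma}
\begin{proof}
Let $H_e$ be a program that runs the $e$-th Turing machine and then $M$. It is equivalent to $M$ if the machine halts, and to $\Omega$ otherwise. All the $H_e$ can be written with one finite set of variable names, so $e\mapsto\U H_e$ is computable. If $h(\U M)<r<h(\U\Omega)$ for a rational $r$, then $\{e\mid r<h(\U H_e)\}$ is recursively enumerable and is the complement of the halting set. This is impossible.
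\end{proof}

\section{Simulating Call-by-Value with Call-by-Name}\label{sec:yes}

The goal of this section is the following result.

\begin{theorem}[Fully Abstract Simulation]\label{th:yes}
There are a computable translation $\T$ and a map $\Psi$ on closed values such that:
\begin{enumerate}
\item for every program $M$, the distributions $\Psi(\Sem_v(M))$ and $\Sem_n(\T(M)I)$ give the same mass to every $\simeq_n$-class;
\item for all terms, open or closed, $M\simeq_vN$ iff $\T M\simeq_n\T N$.
\end{enumerate}
\end{theorem}

The term $\T M$ samples a normal form of $M$, one layer at a time. We describe such samplers first, then the normal forms and the translation. Finally we prove that the law of the sampled normal form depends only on the equivalence class of $M$.

\subsection{Samplers}

A \emph{label} is a finite list of variable names $\ell=(h_1,\dots,h_n)$. Write $[\ell;P_0,\dots,P_n]$ for the Scott list made of a numeral coding $\ell$, followed by $P_0,\dots,P_n$.

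\begin{definition}
The \emph{samplers} form the largest set of programs $\lambda k.B$ such that every finite maximal call-by-name reduction of $B$ ends in a term $k\,[\ell;P_0,\dots,P_n]$, where $\ell$ has length $n$ and the $P_i$ are samplers. To \emph{sample} $\lambda k.B$ is to reduce $B$. The sampling \emph{returns} $(\ell,\overline P)$ in the case just described, and \emph{fails} if the reduction is infinite.

An equivalence relation on a set of samplers closed under sampling is a \emph{bisimulation} if related samplers give the same law to the tuple made of $\ell$ and the classes of $P_0,\dots,P_n$. We write $P\sim P'$ if some bisimulation relates $P$ and $P'$.
\end{definition}

\begin{lemma}\label{lem:bisim}
If $P\sim P'$, then $P\simeq_nP'$.
\end{lemma}
\begin{proof}
Let $\overline P$ and $\overline P'$ be componentwise bisimilar, and let $\FV(L)\subseteq\overline x$. We show, by induction on $m$, that the probability that $L\{\overline P/\overline x\}$ converges within $m$ steps is at most $|L\{\overline P'/\overline x\}|_n$.

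If $L$ is a value, the latter is $1$. If $L$ has a redex or a sum in head position, both terms take the same step. Otherwise $L=x_iK\overline N$. The first term then takes at least one step, and can converge only by passing through an instance of $K[\ell;\overline y]\overline N$, in which $\ell$ and the samplers substituted for $\overline y$ are returned by $P_i$. The samplings of $P_i$ and $P_i'$ can be coupled so that the labels are equal and the returned samplers are bisimilar. The induction hypothesis applies to each coupled pair.
\end{proof}

A \emph{state} consists of some finite data and a finite list of samplers. A \emph{machine} is an algorithm that starts from a state and may compute on the data, toss fair coins, and sample any sampler it holds. After a sampling it reads the label and also holds the returned samplers. It has no other access to samplers. It may end by emitting a label of length $n$ together with $n+1$ states.

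Any machine can be programmed in continuation-passing style on Scott numerals and lists. A coin is a head occurrence of $\oplus$, a sampler is run by applying it to a continuation, and emitted data are built in evaluated form. This gives a program $\mathsf{Run}$ such that $\lambda k.\mathsf{Run}\,D\,L\,k$ is a sampler that behaves as the machine does, where $D$ encodes the data and $L$ is the list of samplers. We identify each state with this sampler. Note that it is a context applied to the samplers it holds.

\subsection{Nets and Expansions}

From now on, variables range over a denumerable set $\Nm$ of \emph{names}. It consists of $\mathsf X$, the \emph{level names} $u_1,u_2,\dots$, and infinitely many \emph{auxiliary names}. The letter $\sigma$ stands for a substitution of closed values for all names.

For $0<\rho\le1$, define $\Sem^\rho$ like $\Sem_v$, but multiply the probability of a run by $\rho$ for each of its $\beta$-steps. Then $\Sem^\rho$ increases to $\Sem^1=\Sem_v$ as $\rho\to1$. Splitting runs into their phases gives $\Sem^\rho((\lambda x.B)W)=\rho\,\Sem^\rho(B\{W/x\})$ and
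\begin{equation}\label{eq:comp}
\Sem^\rho(M\star N)=\sum_{V,W}\Sem^\rho(M)(V)\,\Sem^\rho(N)(W)\,\Sem^\rho(V\star W),
\end{equation}
where $\star$ is application or $\oplus$.

\begin{definition}
A \emph{net} is an expression $\nu=(z_1=W_1V_1,\dots,z_n=W_nV_n;\,V_0)$, made of $n\ge0$ \emph{calls} and a \emph{result}. The $W_i$ and $V_i$ are values, and the $z_i$ are distinct names, bound in the whole net. We require that, in some reordering of the calls, each $z_i$ occurs only in later calls and in $V_0$. The net is \emph{normal} if all the \emph{heads} $W_i$ are names. Its meaning is
\[
\mean{\nu\sigma}^\rho=\sum_\zeta\Big(\prod_{i=1}^n\Sem^\rho\big((W_iV_i)\zeta\sigma\big)(z_i\zeta)\Big)\,\delta_{V_0\zeta\sigma},
\]
where $\zeta$ ranges over the substitutions of closed values for $z_1,\dots,z_n$, and $\delta_V$ is a point mass.
\end{definition}

This is the distribution obtained by performing the calls in any admissible order, so its mass is at most $1$. The list of calls need not be in such an order.

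\begin{definition}
An \emph{expansion} of a term $M$ is a distribution $p$ on normal nets with free names in $\FV(M)$ such that, for all $\sigma$ and $\rho$,
\[
\Sem^\rho(M\sigma)\le\sum_\nu p(\nu)\mean{\nu\sigma}^\rho,
\]
with equality for $\rho=1$. It is \emph{strict} if the inequality still holds after multiplying the right-hand side by $\rho$. It is \emph{symmetric} if it is invariant under permutations of the list of calls.
\end{definition}

Suppose that $\nu$ contains a call $z=WV$, and let $\mu$ be a net with free names in $\FV(WV)$. To \emph{splice} $\mu$ into $\nu$, replace this call by the calls of $\mu$, and substitute the result of $\mu$ for $z$. We obtain a net $\nu'$. Its meaning is given by the sum for $\nu$, with the factor for $z$ replaced by $\mean{\mu\zeta\sigma}^\rho(z\zeta)$. Suppose now that $WV$ is an instance $M\vartheta$, for a substitution $\vartheta$ of values, and that $\mu$ is obtained by applying $\vartheta$ to a net drawn from a strict expansion of $M$. Then
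\begin{equation}\label{eq:splice}
\mean{\nu\sigma}^\rho\le\rho\,\mathbb E\mean{\nu'\sigma}^\rho,\qquad\text{with equality for }\rho=1.
\end{equation}

\subsection{The Translation}

Each sampler built below has a \emph{level}, and the machine keeps track of the levels of those it holds. The \emph{roots} $\T M$ have level $0$. A sampler of level $l$ that returns a label of length $n$ returns samplers of level $l+n+1$.

A \emph{closure} $(P,e,y)$ consists of a sampler, a renaming $e$ that moves finitely many names, and a name $y$. A \emph{heap} $H$ is a finite map from auxiliary names to closures. A \emph{configuration} consists of a heap, a list of calls $z=h\,a$ between names, and a result name. The machine has two operations.

\begin{itemize}
\item \emph{Opening $P$ with $e$ at $z$.} Sample $P$. Say that $P$ has level $l$ and returns $(h_1,\dots,h_n)$ and $P_0,\dots,P_n$. Take fresh auxiliary names $z_i,a_i$ for $1\le i\le n$. Put $a_0=z$ and $e'=e[u_{l+i}\mapsto z_i]_{1\le i\le n}$. Add the calls $z_i=e'(h_i)\,a_i$ for $1\le i\le n$, and the heap entries $a_i\mapsto(P_i,e',u_{l+n+1})$ for $0\le i\le n$.

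\item \emph{Running a configuration at level $l$.} While some call $z=h\,a$ has its head in the domain of $H$, say $H(h)=(P,e,y)$, delete the first such call and open $P$ with $e[y\mapsto a]$ at $z$. When the loop ends, list the remaining calls in a uniformly random order, as $z_i=h_i\,a_i$ for $1\le i\le n$. Let $a_0$ be the result name. Rename each $z_i$ to $u_{l+i}$ throughout the configuration, including the ranges of its renamings. Emit the label $(h_1,\dots,h_n)$ and the states $\val(H,a_i,l+n+1)$ for $0\le i\le n$.
\end{itemize}

The random order is obtained from fair coins by rejection. The state $\val(H,a,l)$ runs, at level $l$, the configuration with heap $H$, the single call $z=a\,u_l$ for a fresh $z$, and result $z$.

\begin{definition}
$\T M$ is the state that prepares a configuration as follows, starting from the empty one, and runs it at level $0$.
\begin{itemize}
\item For $x$: take $x$ as the result.
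\item For $\lambda x.N$: add the entry $a\mapsto(\T N,\mathrm{id},x)$, and take $a$ as the result.
\item For $N_1N_2$: open $\T N_i$ with $\mathrm{id}$ at $z_i$ for $i=1,2$, add the call $z=z_1z_2$, and take $z$ as the result.
\item For $N_1\oplus N_2$: open both in the same way, and take $z_1$ or $z_2$ as the result according to a coin.
\end{itemize}
Here $a,z,z_1,z_2$ are distinct auxiliary names.
\end{definition}

Each root holds only the roots of the immediate subterms, and its data depend only on the outermost constructor. So $\T$ is a translation. Variable names are treated as data, and $\T M$ is always closed. Proposition~\ref{prop:var} will explain why some such device is needed.

To analyse the machine we \emph{annotate} samplers with terms, which the machine never consults. The root $\T M$ is annotated with $M$. Any other sampler, of level $l$ say, is annotated with a term $Vu_l$, where $V$ is a value and $\FV(V)\subseteq\mathsf X\cup\{u_1,\dots,u_{l-1}\}$. Annotations are defined by induction, as follows.

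A closure $(P,e,y)$ \emph{stands for} the value $Ve$, where $V=\lambda y.N$ if $P$ is the root $\T N$, and otherwise $P$ is annotated with $Vy$. A heap is thus a set of definitions. We check below that they are acyclic. Let $\bar a$ be the value obtained from a name $a$ by unfolding all definitions. Then $\val(H,a,l)$ is annotated with $\bar a\,u_l$. The \emph{read-back} of a configuration with calls $z=h\,a$ and result $r$ is the net with calls $z=\bar h\,\bar a$ and result $\bar r$.

If a sampler of level $l$ returns $(h_1,\dots,h_n)$ and samplers annotated with $V_iu_{l+n+1}$, its \emph{outcome} is $(u_{l+1}=h_1V_1,\dots,u_{l+n}=h_nV_n;V_0)$. This is the read-back of the final configuration.

\begin{lemma}\label{lem:inv}
Let $P$ be reachable from $\T M$ by repeated sampling. The law of the outcome of $P$ is a symmetric expansion of its annotation. If $P$ is not a root and is annotated with $Vu_l$, then this expansion is strict when $V$ is an abstraction, and is the point mass at $(z=Vu_l;z)$ when $V$ is a name.
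\end{lemma}
\begin{proof}
We use induction on $M$, so the claim holds for every sampler that the machine holds. Symmetry comes from the final shuffle.

Definitions and calls can always be ordered jointly so that each bound name is introduced before it is used. Indeed, a step of the loop replaces a call by new calls and definitions. These mention only each other and names that preceded the deleted call, and they can be ordered because the outcome of the opened sampler is a net. For the same reason, the read-back never acquires new free names. When the loop ends, no head is defined in the heap, so the read-back is normal.

Consider a step on a call $z=h\,a$, where $H(h)=(P',e,y)$ stands for $Ve$. There are two cases.

\emph{Proper steps: $V$ is an abstraction.} The outcomes of $P'$ form a strict expansion of $Vy$. This is the induction hypothesis if $P'$ is not a root. If $P'=\T N$, it follows from $\Sem^\rho(((\lambda y.N)y)\sigma)=\rho\,\Sem^\rho(N\sigma)$. The call $\bar h\,\bar a$ is an instance of $Vy$, and the step splices the corresponding instance of the outcome into the read-back. So~\eqref{eq:splice} holds.

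\emph{Alias steps: $V$ is a name.} Almost surely, the call is replaced by $z_1=e(V)\,a_1$, with $a_1$ defined as $a$ and $z$ defined as $z_1$. The read-back is unchanged up to renaming. Only finitely many alias steps can occur in a row. To see this, list the calls in an admissible order, and count for each call the definitions by a name that are traversed when its head is unfolded. An alias step lowers the count of its own call and can raise only those of later calls. So the tuple of counts decreases lexicographically.

Let $\nu$ be the read-back when the loop starts, and let $p$ be the law of the read-back when it ends. Apply~\eqref{eq:splice} to the first $m$ proper steps. The runs that perform all $m$ of them contribute at most $\rho^m$, so pointwise
\[
\sum_\mu p(\mu)\mean{\mu\sigma}^1\le\mean{\nu\sigma}^1,\qquad
\mean{\nu\sigma}^\rho\le\sum_\mu p(\mu)\mean{\mu\sigma}^\rho+\rho^m.
\]
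For $\rho<1$, let $m\to\infty$ to remove the last term. Letting $\rho\to1$ then shows that the first inequality is an equality. If a proper step must occur before the loop ends, we also gain a factor $\rho$ in the second inequality.

For $\val(H,a,l)$ we have $\nu=(z=\bar a\,u_l;z)$. If $\bar a$ is an abstraction, a proper step must occur. If it is a name, only alias steps occur. This proves the claims about non-roots. For the root of a variable or an abstraction $M$, the net $\nu$ has no calls and has result $M$. For the root of an application or a sum, $\nu$ is random. By~\eqref{eq:comp} and the induction hypothesis, $\Sem^\rho(M\sigma)\le\mathbb E\mean{\nu\sigma}^\rho$, with equality for $\rho=1$. Averaging over $\nu$ gives the claim.
\end{proof}

In particular, after renaming its free names into $\mathsf X$, every term has a symmetric expansion.

\subsection{Uniqueness of Expansions}

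We now show that contexts determine a symmetric expansion, up to an equivalence on the values it contains. The difficulty is that a context cannot tell directly whether a call comes from the top of a net or from inside one of these values.

Fix positive dyadic numbers $\omega_q$, for $q\in\Nm$, with sum $1$. A \emph{tester} is a family $\phi=(\phi_{q,r})_{q,r\in\Nm}$ of power series in indeterminates $\xi_{q',r'}$, for $q',r'\in\Nm$. Its coefficients $c_{q,r,m}$, indexed by monomials $m$, must satisfy
\[
\sum_{q,r,m}(1+\deg m)\,|c_{q,r,m}|<1/4.
\]
Testers thus form an open ball in a real or complex Banach space. A tester is \emph{definable} if it has finitely many nonzero coefficients, all positive and dyadic.

For a definable $\phi$, define closed values $w_q$ by mutual recursion. Applied to $W$, the value $w_q$ chooses a pair $(r,m)$ with probability $\omega_rc_{q,r,m}$, and diverges with the remaining probability. It evaluates $w_{r'}(Ww_{q'})$ once for each factor $\xi_{q',r'}$ of $m$, discards the results, and returns $w_r$. All but finitely many of the $w_q$ are $\lambda x.\Omega$. Let $M[w]$ be the result of substituting $w_q$ for every free name $q$ of $M$, and put
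\[
\langle M,r\rangle_\phi=|w_r\,(M[w])|_v,\qquad
\xi^\phi(V)_{q,r}=\langle Vq,r\rangle_\phi,\qquad
g^\phi_{q,r,V}=\phi_{q,r}(\xi^\phi(V)).
\]
By construction, $\Sem_v(w_q\,(V[w]))=\sum_r\omega_r\,g^\phi_{q,r,V}\,\delta_{w_r}$. Hence $\langle M,r\rangle_\phi=G_{p,r}(g^\phi)$ for every expansion $p$ of $M$, where
\begin{equation}\label{eq:G}
G_{p,r}(g)=\sum_\nu p(\nu)\sum_{q_0,\dots,q_n\in\Nm}\omega_{q_0}\,g_{r,q_0,V_0\zeta}\prod_{i=1}^n\omega_{q_i}\,g_{h_i\zeta,q_i,V_i\zeta}.
\end{equation}
Here $\nu=(z_1=h_1V_1,\dots,z_n=h_nV_n;V_0)$, and $\zeta$ renames each $z_i$ to $q_i$. The coefficients of the power series $G_{p,r}$ are nonnegative and have sum at most $1$, and there is no constant term. So, when $\|g\|_\infty\le1/4$, we have $|G_{p,r}|\le1/4$, and the absolute values of its partial derivatives have sum at most $\max_n(n+1)4^{-n}=1$.

Fix an expansion $p(V,q)$ of each term $Vq$. Then $\xi^\phi$ solves the system
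\begin{equation}\label{eq:fix}
\xi(V)_{q,r}=G_{p(V,q),r}(g),\qquad g_{q,r,V}=\phi_{q,r}(\xi(V)).
\end{equation}
For every complex tester, this system defines a contraction of ratio $1/4$ on the unit ball of $\ell^\infty$. We use its unique solution to define $\xi^\phi$ and $g^\phi$ for all testers. They are holomorphic in $\phi$, being uniform limits of the iterates from $0$, and they are real when $\phi$ is real.

A holomorphic function of $\phi$ that vanishes on definable testers vanishes everywhere. Indeed, it vanishes on each finite-dimensional coordinate subspace by the identity theorem, and the union of these subspaces is dense.

Write $M\approx N$ if $\langle M,r\rangle_\phi=\langle N,r\rangle_\phi$ for all $r$ and all definable $\phi$. These quantities are convergence probabilities in contexts, so $M\simeq_vN$ implies $M\approx N$. Put two values in the same \emph{class} if $Vq\approx V'q$ for all $q$, or equivalently if $\xi^\phi(V)=\xi^\phi(V')$ for all testers. Let $\mathcal K$ be the countable set of classes, and let $J=\Nm^2\times\mathcal K$. We regard $g^\phi$ as an element of $\ell^\infty(J)$, and each $G_{p,r}$ as a series in variables indexed by $J$. Using one representative of each class, \eqref{eq:fix} becomes a system over $J$ with the same bounds.

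\begin{lemma}\label{lem:indep}
Let $F=\sum_\alpha a_\alpha g^\alpha$ be a real power series in variables indexed by $J$, with $\sum_\alpha|a_\alpha|\gamma^{\deg\alpha}<\infty$ for all $0<\gamma<1$. If $F(g^\phi)=0$ for all real testers $\phi$, then all the $a_\alpha$ are $0$.
\end{lemma}
\begin{proof}
Call a real tester \emph{generic} if the points $\xi^\phi(\kappa)\in[-1,1]^{\Nm^2}$, for $\kappa\in\mathcal K$, are distinct. For two given classes, the real testers at which the points coincide form a closed nowhere dense set, by analyticity. So generic testers are dense, by Baire's theorem.

Fix a generic $\phi$, and differentiate~\eqref{eq:fix} in the direction of a family $\chi$ of polynomials, only one of which is nonzero. We obtain $\dot g=b+A\dot g$, where $b_{q,r,\kappa}=\chi_{q,r}(\xi^\phi(\kappa))$. The matrix $A$ does not depend on $\chi$, and its absolute row sums are at most $1/4$. The gradient $\nabla F$ at $g^\phi$ lies in $\ell^1(J)$, and hence so does the row vector $\lambda=\nabla F\,(1-A)^{-1}$. Since $F(g^\phi)$ vanishes identically,
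\[
0=\nabla F\cdot\dot g=\sum_{q,r,\kappa}\lambda_{q,r,\kappa}\,\chi_{q,r}(\xi^\phi(\kappa)).
\]
So, for each $q$ and $r$, the finite signed measure $\sum_\kappa\lambda_{q,r,\kappa}\delta_{\xi^\phi(\kappa)}$ on the compact space $[-1,1]^{\Nm^2}$ annihilates all polynomials. By the Stone--Weierstrass theorem it is zero. The points are distinct, so $\lambda=0$, and therefore $\nabla F=\lambda(1-A)=0$.

By continuity, every partial derivative of $F$ vanishes at $g^\phi$ for all real testers. It thus satisfies the hypotheses of the lemma. By induction, the derivatives of all orders vanish at $g^\phi$. Taking $\phi=0$, for which $g^\phi=0$, gives the result.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $p$ and $p'$ be symmetric expansions of terms $M\approx N$. Fix distinct names $z_1,\dots,z_n$ that are free in neither term, names $h_1,\dots,h_n$, and classes $\kappa_0,\dots,\kappa_n$. Then $p$ and $p'$ give the same mass to the set of nets $(z_1=h_1V_1,\dots,z_n=h_nV_n;V_0)$ with $V_i\in\kappa_i$ for all $i$.
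\end{lemma}
\begin{proof}
Take two further fresh names $r$ and $z_0$. The series $G_{p,r}-G_{p',r}$ vanishes at $g^\phi$ for definable testers, hence for all testers. By Lemma~\ref{lem:indep}, the two series have the same coefficients.

Consider the monomial $g_{r,z_0,\kappa_0}\prod_{i=1}^ng_{h_i,z_i,\kappa_i}$. A summand of~\eqref{eq:G} contributes to it only if the net has $n$ calls and $(q_0,\dots,q_n)$ is a permutation of $(z_0,\dots,z_n)$. Only one factor of the monomial has first index $r$, so $q_0=z_0$. By symmetry, the $n!$ remaining permutations contribute equally. The coefficient is therefore $n!\prod_{i=0}^n\omega_{z_i}$ times the mass in the statement.
\end{proof}

\begin{proposition}\label{prop:bisim}
Two samplers reachable from roots are bisimilar if they have the same level and their annotations are related by $\approx$. In particular, $M\simeq_vN$ implies $\T M\sim\T N$.
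\end{proposition}
\begin{proof}
The condition defines an equivalence relation. Apply Lemmas~\ref{lem:inv} and~\ref{lem:unique} to two related samplers of level $l$, with $z_i=u_{l+i}$. They give the same law to the label and the classes of $V_0,\dots,V_n$. The class of $V_i$ determines the $\approx$-class of the annotation $V_iu_{l+n+1}$. So the relation is a bisimulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:yes}]
For a closed value $V$, written with any fixed choice of bound names, $\T V$ returns the empty label and a single sampler $P_V$. Put $\Psi(V)=[();P_V]$.

A closed normal net has no calls, because the first call in an admissible order would have a free head. So, for a program $M$, Lemma~\ref{lem:inv} says that $\T(M)I$ evaluates to a term $[();P]$, where $P$ has level $1$ and is annotated with $Vu_1$, and $V$ has law $\Sem_v(M)$. By Proposition~\ref{prop:bisim} and Lemma~\ref{lem:bisim}, $P\simeq_nP_V$. This proves the first statement. In particular $|\T(M)I|_n=|M|_v$.

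The same two results show that $M\simeq_vN$ implies $\T M\simeq_n\T N$. Conversely, if $\T M\simeq_n\T N$ and $C$ is a closing context, then
\[
|C[M]|_v=|C^\T[\T M]\,I|_n=|C^\T[\T N]\,I|_n=|C[N]|_v.\qedhere
\]
\end{proof}

\section{Simulating Call-by-Name with Call-by-Value}\label{sec:no}

The analogue of Theorem~\ref{th:yes} in the other direction is false.

\begin{theorem}[Impossibility]\label{th:no}
If a translation $\U$ from call-by-name to call-by-value preserves equivalence, then $\U(\top\oplus\Omega)\simeq_v\U\Omega$.
\end{theorem}

Since $|\top\oplus\Omega|_n=1/2$ and $|\Omega|_n=0$, such a translation can neither reflect equivalence nor be a simulation.

For the rest of the section, fix such a $\U$ and put $t(M)=\T(\U M)$ for programs $M$. By Proposition~\ref{prop:bisim}, $M\simeq_nN$ implies $t(M)\sim t(N)$. We will freely use the following consequences of Fact~\ref{f:n}. The operator $\oplus$ obeys the laws of the average of two numbers, $\beta$-reduction preserves $\simeq_n$, and
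\[
(M\oplus N)L\simeq_nML\oplus NL,\qquad\Omega L\simeq_n\Omega,\qquad\top L\simeq_n\top.
\]

\subsection{Procedures}

A \emph{procedure} has the same access to its input samplers as a machine. However, it need not be computable, it may make arbitrary discrete random choices, and it ends, if at all, by accepting or rejecting.

A \emph{transcript} of a sampler $X$ is a finite list of pairs $(v,\ell)$. Each pair records that the $v$-th sampler obtained so far, starting with $X$, was sampled and returned the label $\ell$. Let $\Pr_\tau(X)$ be the probability that the samplings listed in $\tau$ return the listed labels. It is invariant under $\sim$.

Summing over accepting histories shows that a procedure with two inputs $X$ and $Z$ accepts with probability
\begin{equation}\label{eq:bilin}
\sum_{\tau,\tau'}c(\tau,\tau')\Pr\nolimits_\tau(X)\Pr\nolimits_{\tau'}(Z),
\end{equation}
where the coefficients $c(\tau,\tau')\ge0$ depend only on the procedure. The same holds for a single input. The probability that some sampling fails is also determined by the probabilities of transcripts.

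The sampler $t(C[M,N])$ is built from $t(M)$ and $t(N)$ by nesting states. So a procedure with input $t(C[M,N])$ can be \emph{unfolded} into one with inputs $t(M)$ and $t(N)$, which does not depend on $M$ or $N$. If a sampling fails in the unfolded procedure, then the sampling in progress in the original one fails too.

For a procedure $\theta$ with one input, let $\theta(M)$ be its probability of accepting $t(M)$, and put $\Delta_\theta(M)=\theta(M)-\theta(\Omega)$. We regard a transcript as the procedure that checks it. The function $P\mapsto\Pr_\tau(\T P)$ is lower semicomputable and invariant under $\simeq_v$. So Lemma~\ref{lem:mono} gives $\Delta_\tau\ge0$, and hence $\Delta_\theta\ge0$ for all $\theta$.

\begin{lemma}[Resumption]\label{lem:resume}
For every program $N$, a procedure can simulate $t(N)$ as follows. It simulates $t(\Omega)$ until a sampling fails. From that sampling on, it answers by a random rule that depends only on $N$, on the transcript so far and on the sampling requested.
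\end{lemma}
\begin{proof}
A procedure can simulate $t(\Omega)$, and detect its failures, by using the probabilities of transcripts. Let $e(\tau,v)=\tau(\Omega)-\sum_\ell(\tau\cdot(v,\ell))(\Omega)$ be the probability that $t(\Omega)$ produces $\tau$ and then fails on $v$. Since $\sum_\ell(\tau\cdot(v,\ell))(N)\le\tau(N)$, we have
\[
\sum_\ell\Delta_{\tau\cdot(v,\ell)}(N)\le\Delta_\tau(N)+e(\tau,v).
\]
From the first failure on, answer the request $v$ after $\tau$ by $\ell$ with probability $\Delta_{\tau\cdot(v,\ell)}(N)/(\Delta_\tau(N)+e(\tau,v))$. With the remaining probability, give no answer. By induction on $\tau$, the simulation produces $\tau$ with probability $\tau(\Omega)$ before a failure of $t(\Omega)$, and with probability $\Delta_\tau(N)$ after one. The total is $\tau(N)$. Requests with denominator $0$ are reached with probability $0$.
\end{proof}

Let $f(\theta)$ be the probability that a sampling fails when $\theta$ runs on $t(\Omega)$. Lemma~\ref{lem:resume} gives
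\begin{equation}\label{eq:fail}
\Delta_\theta(N)\le f(\theta).
\end{equation}

\subsection{Rare Events}

Unfold $\theta$ along the context $[\cdot]_1\oplus[\cdot]_2$, and write $\tau(M)=\tau(\Omega)+\Delta_\tau(M)$ in~\eqref{eq:bilin}. This gives
\begin{equation}\label{eq:sum}
\Delta_\theta(M\oplus N)=\Delta_\theta(M\oplus\Omega)+\Delta_\theta(N\oplus\Omega)+Q_\theta(M,N),
\end{equation}
where $Q_\theta(M,N)=\sum c(\tau,\tau')\Delta_\tau(M)\Delta_{\tau'}(N)\ge0$.

Put $M^{(0)}=M$ and $M^{(j+1)}=M^{(j)}\oplus\Omega$. Thus $M^{(j)}$ behaves as $M$ with probability $2^{-j}$, and diverges otherwise. Since $M\oplus M\simeq_nM$,
\begin{equation}\label{eq:half}
\Delta_\theta(M^{(j)})=2\Delta_\theta(M^{(j+1)})+Q_\theta(M^{(j)},M^{(j)}).
\end{equation}
Hence $2^j\Delta_\theta(M^{(j)})$ is nonincreasing in $j$. Define the \emph{slope} of $\theta$ as
\[
\partial\theta=\lim_j2^j\Delta_\theta(\top^{(j)}).
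\]

\begin{lemma}\label{lem:slope}
If every transcript has slope $0$, then $\U(\top\oplus\Omega)\simeq_v\U\Omega$.
\end{lemma}
\begin{proof}
Iterating~\eqref{eq:half} gives
\[
\Delta_\tau(\top^{(j)})=\sum_{i\ge0}2^i\,Q_\tau(\top^{(j+i)},\top^{(j+i)}).
\]
Suppose that $\Delta_\tau(\top^{(j+1)})\le2^{-d}\Delta_\tau(\top^{(j)})$ for all $\tau$ and $j$. By~\eqref{eq:half}, this holds for $d=1$. Increasing $j$ by one then multiplies each term of the series by at most $2^{-2d}$, so the supposition also holds for $2d$. It therefore holds for arbitrarily large $d$, and $\Delta_\tau(\top^{(1)})=0$ for all $\tau$.

So no procedure distinguishes $t(\top\oplus\Omega)$ from $t(\Omega)$. Finally, for a program $P$ and a closing context $C$, the number $|C[P]|_v$ is the probability that $\T(C[P])$ returns. This is the acceptance probability of a procedure with input $\T P$.
\end{proof}

\subsection{Trying Several Arguments at Once}

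For a set $S\subseteq\{1,\dots,m\}$, let $A_S=\lambda x.xB_1\cdots B_m$, where $B_i=\Omega$ if $i\in S$ and $B_i=\top$ otherwise. Write $A$, $A_i$ and $A_{ii'}$ when $S$ has zero, one or two elements. The following lemma extends~\eqref{eq:swap}.

\begin{lemma}\label{lem:swap}
If $i\ne i'$, then $A\oplus A_{ii'}\simeq_nA_i\oplus A_{i'}$.
\end{lemma}
\begin{proof}
We use Fact~\ref{f:n}. Without arguments, both programs converge. Given arguments $L\overline L$, reduce $Lx_1\cdots x_m\overline L$ with the $x_k$ free. Let $c$ be the probability of reaching an abstraction, and let $c_k$ be the probability of reaching $x_k$ in head position. Then $|A_SL\overline L|_n=c+\sum_{k\notin S}c_k$, so the two averages agree.
\end{proof}

The idea of the proof below is to apply a tuple to an undefined argument, wait until the argument is needed, and resume the computation with each projection in turn. We start from a procedure whose slope is nearly as large as its failure probability allows. This forces the tuple to be examined before the argument.

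\begin{proof}[Proof of Theorem~\ref{th:no}]
By Lemma~\ref{lem:slope}, it suffices to derive a contradiction from the existence of a procedure with positive slope. By~\eqref{eq:fail}, $\partial\theta\le f(\theta)$ for all $\theta$. Hence
\[
\eta=\sup\{\partial\theta/f(\theta)\mid f(\theta)>0\}
\]
lies in $(0,1]$, and $\partial\theta\le\eta f(\theta)$ for all $\theta$. Choose an integer $m\ge8/\eta$, and then $j$ with $a=2^{-j}<m^{-2}$. Choose $\theta$ with $f=f(\theta)>0$ and $\partial\theta\ge(1-a)\eta f$.

Unfold $\theta$ along $[\cdot]_1[\cdot]_2$ to get a procedure $R$, which accepts $(t(M),t(N))$ with probability $\theta(MN)$. Let $\pi_i=\lambda x_1\dots x_m.x_i$, and consider this experiment on an input $X$. Run $R$ on $X$ and a simulation of $t(\Omega)$. If the simulation fails, make $m$ copies of the current situation, all holding the samplers obtained so far from $X$. Continue the copies independently, resuming the simulation in the $i$-th copy as $t(\pi_i)$, by Lemma~\ref{lem:resume}.

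We derive four kinds of procedure with input $X$ from this experiment:
\begin{itemize}
\item $\theta'$ stops if the simulation of $t(\Omega)$ fails, and accepts if $R$ accepts before that;
\item $\beta$ accepts if the simulation of $t(\Omega)$ fails;
\item $\delta_i$ accepts if it fails and the $i$-th copy accepts;
\item $\delta_{ii'}$ accepts if it fails and copies $i$ and $i'$, run one after the other, both accept.
\end{itemize}
Then $\theta'(M)=\theta(M\Omega)$ and $\delta_i(M)=\theta(M\pi_i)-\theta(M\Omega)$. Moreover $\delta_{ii'}\le\min(\delta_i,\delta_{i'})\le\beta$, and Bonferroni's inequality gives
\begin{equation}\label{eq:bonf}
\sum_i\delta_i(M)-\sum_{i<i'}\delta_{ii'}(M)\le\beta(M).
\end{equation}
If $M\Omega\simeq_n\Omega$, then $\beta(M)\le f$, because a failure of the simulation is a failure of $\theta$ on $t(M\Omega)$. We now estimate the three parts of~\eqref{eq:bonf} for $M=A^{(j)}$.

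\emph{The right-hand side.} Since $\top^{(k)}\Omega\simeq_n\top^{(k)}$ for all $k$ and $\Omega\Omega\simeq_n\Omega$, we have $\partial\theta'=\partial\theta$. So $f(\theta')\ge\partial\theta/\eta\ge(1-a)f$. When $R$ runs on two copies of $t(\Omega)$, at most one of them fails, and either failure is a failure of $\theta$ on $t(\Omega\Omega)$. Thus $f(\theta')+\beta(\Omega)\le f$, and $\beta(\Omega)\le af$. Since $A\Omega\simeq_n\Omega$, equation~\eqref{eq:half} now gives
\[
\beta(A^{(j)})\le\beta(\Omega)+a\,\Delta_\beta(A)\le2af.
\]

\emph{The single terms.} Since $A^{(j)}\pi_i\simeq_n\top^{(j)}$ and $A^{(j)}\Omega\simeq_n\Omega$,
\[
\delta_i(A^{(j)})=\Delta_\theta(\top^{(j)})\ge a\,\partial\theta\ge a\eta f/2.
\]

\emph{The pairs.} Let $\delta=\delta_{ii'}$. The procedure $\delta_i$ accepts $t(\Omega)$ and each $t(A_i^{(k)})$ with probability $0$, because these programs become equivalent to $\Omega$ when applied to $\pi_i$ or to $\Omega$. So $\delta$ vanishes on $\Omega$ and on $A_i^{(k)}$, and likewise on $A_{i'}^{(k)}$. Using~\eqref{eq:sum}, Lemma~\ref{lem:swap}, \eqref{eq:sum} again, and~\eqref{eq:half}, we get
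\begin{align*}
\delta(A^{(j)})&\le\delta\big(A^{(j-1)}\oplus A_{ii'}^{(j-1)}\big)
=\delta\big(A_i^{(j-1)}\oplus A_{i'}^{(j-1)}\big)\\
&=Q_\delta\big(A_i^{(j-1)},A_{i'}^{(j-1)}\big)
\le(2a)^2\,Q_\delta(A_i,A_{i'})
\le4a^2\,\beta(A_i\oplus A_{i'})\le4a^2f.
\end{align*}

Substituting the three estimates into~\eqref{eq:bonf} and dividing by $af$ yields
\[
m\eta/2\le2+2m(m-1)a<4.
\]
This contradicts $m\ge8/\eta$.
\end{proof}

\section{On the Limits of the Positive Result}\label{sec:order}

Theorem~\ref{th:yes} cannot be extended from equivalence to the preorder.

\begin{theorem}\label{th:order}
If a translation $\U$ from call-by-value to call-by-name preserves the contextual preorder, then $\U M\simeq_n\U\Omega$ for every program $M$.
\end{theorem}

The proof attributes the divergence of a call-by-name program to parts of its text. Let $C$ be a closed context, some of whose abstractions are \emph{marked}. In a run of $C[\overline P]$, where the $\overline P$ are programs, let $\#\in\mathbb N\cup\{\infty\}$ count the $\beta$-steps that consume a copy of a marked abstraction. Write $\dv$ for the event that the run is infinite. An infinite run has infinitely many $\beta$-steps, since choices reduce the size of a term.

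For $E\in\{\top,\Omega\}$, obtain $C_{j,E}$ by replacing the body of each marked abstraction with nested sums that select $E$ with probability $\epsilon=2^{-j}$, and the body otherwise. After a $\beta$-step the body is in head position, so this choice is made at once. With the convention $(1-\epsilon)^\infty=0$, we get
\begin{align}
1-|C_{j,\top}[\overline P]|_n&=\mathbb E\big[(1-\epsilon)^\#\,1_{\dv}\big]\ \xrightarrow[j\to\infty]{}\ \Pr(\dv,\ \#<\infty),\label{eq:trip1}\\
|C_{j,\top}[\overline P]|_n-|C_{j,\Omega}[\overline P]|_n&=1-\mathbb E\big[(1-\epsilon)^\#\big]\ \xrightarrow[j\to\infty]{}\ \Pr(\#=\infty).\label{eq:trip2}
\end{align}
By~\eqref{eq:trip1}, $\Pr(\dv,\#<\infty)$ can only decrease when the $\overline P$ increase in $\le_n$. In particular it is invariant under $\simeq_n$.

Let $D$ be a closed context with one hole, which may occur several times, and mark all its abstractions. Define its \emph{gain} and the \emph{blame} on its hole by
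\[
\gamma(D)=|D[\U I]|_n-|D[\U\Omega]|_n,\qquad b(D)=\Pr(\dv,\ \#<\infty)\ \text{ in }D[\U\Omega].
\]

\begin{lemma}\label{lem:blame}
If $\U$ preserves equivalence, then $0\le\gamma(D)\le b(D)$. If moreover $\gamma(D)=0$ for all $D$, then $\U M\simeq_n\U\Omega$ for every program $M$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mono} gives $\gamma(D)\ge0$. The left-hand side of~\eqref{eq:trip2} is invariant under $\simeq_n$. It is also lower semicomputable, being the probability that an inserted copy of $E$ is ever selected. By Lemma~\ref{lem:mono} and a passage to the limit, $\Pr(\#=\infty)$ is no larger in $D[\U\Omega]$ than in $D[\U I]$. In the latter it is at most $1-|D[\U I]|_n$, and in the former it equals $1-|D[\U\Omega]|_n-b(D)$. Hence $\gamma(D)\le b(D)$.

If all gains vanish, then $\U I\simeq_n\U\Omega$. Compositionality gives $\U M\simeq_n\U(I;M)\simeq_n\U(\Omega;M)\simeq_n\U\Omega$.
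\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Preserving the preorder implies preserving equivalence. Suppose that the conclusion fails. By Lemma~\ref{lem:blame}, $\eta=\sup\{\gamma(D)/b(D)\mid b(D)>0\}$ lies in $(0,1]$. Choose $D$ with $b=b(D)>0$ and $\gamma(D)\ge(1-\eta/4)\eta b$. Let
\[
F_{12}=\lambda xy.(xI;yI;I),\qquad F_1=\lambda xy.(xI;I),\qquad F_2=\lambda xy.(yI;I).
\]
By Fact~\ref{f:v}, $F_{12}\le_vF_1$ and $F_{12}\le_vF_2$. Let $G$ be the image under $\U$ of the context $[\cdot]_0(\lambda d.[\cdot]_1)(\lambda d.[\cdot]_2)$.

For each of the three terms $F$, let $\Pr_F$ refer to the run of $D[G[\U F,\U\Omega,\U\Omega]]$. Let $\#_D$, $\#_1$ and $\#_2$ count the $\beta$-steps that consume abstractions of $D$, of the copies of $\U\Omega$ in hole $1$, and of those in hole $2$. Let $\mathcal A$ be the event that the run is infinite and $\#_D<\infty$. In all three cases $G[\U F,\U\Omega,\U\Omega]\simeq_n\U\Omega$, so $\Pr_F(\mathcal A)=b$.

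The context $D'=D[G[\U F_2,\U\Omega,[\cdot]]]$ has gain $\gamma(D)$. By the definition of $\eta$, we have $b(D')\ge(1-\eta/4)b$. The runs counted by $b(D')$ lie in $\mathcal A$ and have $\#_1<\infty$. Now apply~\eqref{eq:trip1}, marking the abstractions counted by $\#_D$ and $\#_1$. Since $\U F_{12}\le_n\U F_2$,
\[
\Pr\nolimits_{F_{12}}(\mathcal A,\ \#_1<\infty)\ge\Pr\nolimits_{F_2}(\mathcal A,\ \#_1<\infty)\ge(1-\eta/4)b.
\]
Thus $\Pr_{F_{12}}(\mathcal A,\#_1=\infty)\le\eta b/4$. The same bound holds for $\#_2$, by using $F_1$.

Finally, $D''=D[G[\U F_{12},[\cdot],[\cdot]]]$ also has gain $\gamma(D)$. The runs counted by $b(D'')$ lie in $\mathcal A$ and have $\#_1=\infty$ or $\#_2=\infty$. By Lemma~\ref{lem:blame},
\[
\tfrac34\eta b\le\gamma(D'')\le b(D'')\le\tfrac12\eta b,
\]
which is a contradiction.
\end{proof}

The same method shows that Theorem~\ref{th:yes} cannot hold for open terms if variables are treated in the usual way. Say that $\U$ \emph{commutes with substitution} if $\FV(\U M)\subseteq\FV(M)$ for all $M$, and there is a closed context $B$ such that
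\[
\U(M\{\lambda d.N/x\})\simeq_n(\U M)\{B[\U N]/x\}
\]
for all terms $M$, variables $x$ and programs $N$. The translation $\llceil\cdot\rrceil$ has this property, by the substitution lemma of~\cite{DZ}.

\begin{proposition}\label{prop:var}
Suppose that a translation $\U$ from call-by-value to call-by-name commutes with substitution and preserves the equivalence of open terms. Then $\U M\simeq_n\U\Omega$ for every program $M$.
\end{proposition}
\begin{proof}
Let $P=\U(xI;yI;I)$ and $X=B[\U\Omega]$. By Fact~\ref{f:v}, $P\{X/y\}\simeq_n\U\Omega$. Hence $P\{X'/x,X/y\}\simeq_n\U\Omega$ for every program $X'$.

Fix $D$ and consider the run of $D[P\{X/x,X/y\}]$. Define $\mathcal A$ as above, and let $\#_1$ and $\#_2$ refer to the copies of $X$ substituted for $x$ and for $y$. Mark all abstractions of $D$ and of the former copies. Taking $X'=X_{j,\top}$ in~\eqref{eq:trip1} gives $\Pr(\mathcal A,\#_1<\infty)=b(D)=\Pr(\mathcal A)$. The same holds for $\#_2$, by symmetry.

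So the context $D[P\{B[\cdot]/x,B[\cdot]/y\}]$ has blame $0$. Its gain is $\gamma(D)$, and Lemma~\ref{lem:blame} gives $\gamma(D)=0$. As $D$ was arbitrary, the same lemma gives the result.
\end{proof}

Theorems~\ref{th:yes}, \ref{th:no} and~\ref{th:order} together justify the table in the introduction.

\begin{corollary}
There is a translation that preserves and reflects contextual equivalence from call-by-value to call-by-name, and there is none in the opposite direction. In neither direction is there a translation that preserves and reflects the contextual preorder.
\end{corollary}

\section{Conclusions and Future Work}

We have determined how far the mutual simulation of the two strategies of $\LOP$ extends to their observational theories. Exactly one of the four full abstraction statements holds. The translation that achieves it is much heavier than Plotkin's, since it evaluates function bodies symbolically, and it matches output values only up to equivalence. We make no claim about its efficiency.

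Two questions remain. The first is how small the overhead of a fully abstract translation can be. The second is which congruences finer than $\simeq_n$ can be induced by translations into call-by-value, and in particular whether there is a coarsest one.

\end{document}
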